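\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\thet}{\bm{\theta}}
\newcommand{\phat}{\hat{p}}
\newcommand{\g}{\mathsf{G}}
\newcommand{\bg}{\mathsf{B}}

\title{A Pointwise Loss Bound for Sparse Bayes\\ Predictive Density Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukherjee and Johnstone showed that the Bayes predictive density of a discrete
`bi-grid' prior is asymptotically minimax, under Kullback--Leibler loss, over
sparse Gaussian mean vectors. We give a short elementary proof. For each value
of the past observation we keep one atom of the posterior and discard the rest.
This gives an explicit bound on the loss, valid for every parameter and every
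observation. The risk bound follows by taking a second moment.

We also recover the phase transition of the equally spaced prior at
$r_0=(\sqrt5-1)/4$ and the least favorable property of the bi-grid prior. All
lower bounds, including the one for the minimax risk, are proved in full.
\end{abstract}

\section{Introduction and Main results}

In predictive density estimation one uses past data to estimate the whole
distribution of future data. This paper concerns the Gaussian version of the
problem with a sparse mean, and simplifies the proofs of the main results of
Mukherjee and Johnstone \cite{MJ17}. We state the results first and then compare
the argument with earlier work.

Let the past and future observations be independent given $\thet\in\RR^n$, with
\[
 \bm X\sim N_n(\thet,v_x\bm I),\qquad \bm Y\sim N_n(\thet,v_y\bm I),
\]
and with both variances known. Write $p(\bm y|\thet)$ for the density of
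$\bm Y$. The loss and risk of a predictive density estimate
$\phat(\bm y|\bm x)$ are
\[
 L(\thet,\phat(\cdot|\bm x))
 =\int p(\bm y|\thet)\log\frac{p(\bm y|\thet)}{\phat(\bm y|\bm x)}\,d\bm y,
 \qquad
 \rho(\thet,\phat)=\E_{\thet}\,L(\thet,\phat(\cdot|\bm X)).
\]
A prior $\pi$ has Bayes predictive density
$\phat_\pi(\bm y|\bm x)=\int p(\bm y|\thet)\,\pi(d\thet|\bm x)$. Because
Kullback--Leibler divergence is nonnegative, $\phat_\pi$ minimizes
$\int\rho(\thet,\phat)\,\pi(d\thet)$ \cite{Ait75}. The minimum is the Bayes risk
$B(\pi)$. For an integer $1\le s<n$, let $\Theta_n[s]$ be the set of vectors
with at most $s$ nonzero coordinates, and let
\[
 R_N(\Theta_n[s])=\inf_{\phat}\ \sup_{\thet\in\Theta_n[s]}\rho(\thet,\phat)
\]
be the minimax risk over all estimates.

\subsection{Main Results}

After rescaling we may take $v_x=1$ and $v_y=r$. The ratio $r\in(0,\infty)$ is
fixed throughout. Put
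\[
 v=\frac{r}{1+r},\qquad \eta=\eta_n=\frac{s_n}{n},\qquad
 \lambda=\sqrt{2v\log\eta^{-1}} .
\]
It was shown in \cite{MJ15} that, as $\eta_n\to0$,
\begin{equation}\label{eq:minimax}
 R_N(\Theta_n[s_n])\sim\frac{s_n\lambda^2}{2r}=\frac{s_n\log(n/s_n)}{1+r}.
\end{equation}
We do not assume this; it is obtained again below.

The priors of \cite{MJ17} can be written recursively. Fix $0<b\le1$ and an
integer $K\ge2$. Let $\pi[\eta;b,K]=\sum_{j\in\mathbb Z}\pi_j\delta_{\mu_j}$ be
the symmetric probability measure with $\mu_0=0$, $\pi_0=1-\eta$,
$\mu_1=\lambda$ and
\begin{equation}\label{eq:prior}
 \mu_{j+1}=\mu_j+d_j,\qquad \pi_{j+1}=e^{-d_j^2/2}\,\pi_j,\qquad
 d_j=\begin{cases} b\lambda, & 1\le j<K,\\ \lambda, & j\ge K.\end{cases}
\end{equation}
The total mass determines $\pi_1$. Successive masses thus have ratio
$\eta^{vb^2}$ in the inner zone and $\eta^v$ in the outer zone. The \emph{grid
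prior} $\pi_\g$ is the case $b=1$, in which $K$ plays no role. The
\emph{bi-grid prior} $\pi_\bg$ is the case
\[
 b=b_r=\min\Big\{\frac{4r(1+r)}{1+2r},\,1\Big\},\qquad
 K=K_r=1+\lceil 2b_r^{-3/2}\rceil .
\]
Let $\pi_{\g,n}$ and $\pi_{\bg,n}$ be the $n$-fold products. We write $\phat_\g$
and $\phat_\bg$ for the Bayes predictive densities, both in dimension $n$ and in
dimension one. Finally, set
\[
 h_r=\frac{(1+2r)(1-2r-4r^2)}{4(1+r)^2},\qquad h_r^+=\max(h_r,0),
\]
so that $h_r>0$ exactly when $r<r_0=(\sqrt5-1)/4$.

The next three statements are Theorems 1.1--1.3 of \cite{MJ17}. The second is
the central one.

\begin{theorem}\label{th:grid}
Fix $r\in(0,\infty)$. If $\eta_n\to0$, then
\[
 \sup_{\Theta_n[s_n]}\rho(\thet,\phat_\g)
 =R_N(\Theta_n[s_n])\,\big(1+h_r^++o(1)\big).
\]
\end{theorem}

\begin{theorem}\label{th:bigrid}
Fix $r\in(0,\infty)$. If $\eta_n\to0$, then
\[
 \sup_{\Theta_n[s_n]}\rho(\thet,\phat_\bg)=R_N(\Theta_n[s_n])\,(1+o(1)).
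\]
\end{theorem}

\begin{theorem}\label{th:lf}
Fix $r\in(0,\infty)$. If $\eta_n\to0$, then
$B(\pi_{\bg,n})=R_N(\Theta_n[s_n])\,(1+o(1))$.
\end{theorem}

In \cite{MJ17} the last statement also assumes $s_n\to\infty$, which the
equivalence itself does not require. Our route to Theorem~\ref{th:bigrid} is the
following univariate inequality, in which $x$ is not averaged out.

\begin{theorem}\label{th:loss}
If $\eta^{vb_r^2}\le1/2$, then for all $\theta,x\in\RR$,
\[
 L(\theta,\phat_\bg(\cdot|x))\le\frac{(\lambda+|x-\theta|)^2}{2r}+\log12 .
\]
\end{theorem}

Up to the constant, the bi-grid rule therefore never loses more than a plug-in
density centered at distance $\lambda$ from $x$, on the side away from $\theta$.

\subsection{Discussion}

The proof in \cite{MJ17} begins with a decomposition
\[
 \rho(\theta,\phat_\pi)=\frac{\theta^2}{2r}-\E\log N_{\theta,v}(Z)
 +\E\log D_\theta(Z),
\]
where $Z$ is standard normal and $N$ and $D$ are infinite sums of exponentials.
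(For the underlying representation by marginal densities, see \cite{GLX06}.)
The two expectations grow quadratically in $\theta$ and must be shown to cancel,
uniformly, to the right order. The main work is the upper bound on
$\E\log D_\theta(Z)$ in Lemma 2.2 there. Its proof selects a term according to
$\theta$, bounds that term by Gaussian tail estimates, and controls three groups
of remaining terms with an auxiliary logarithmic inequality.

The same decomposition underlies the analysis of cluster priors by Gangopadhyay
and Mukherjee \cite{GM21}. Versions of it are used for Laplace slabs by
Ro\v{c}kov\'a \cite{Roc23} and for the horseshoe by Zhai and Ro\v{c}kov\'a
\cite{ZR26}. Our comparisons and numbering refer to the preprint \cite{MJ17}. We
have not examined the proofs in the journal version \cite{MJ22}, whose abstract
also names the decomposition as the basic tool.

Here the atom is selected according to the \emph{observation} $x$. With $x$
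fixed, the posterior weights are numbers, and a geometric series bounds their
sum. The parameter enters afterwards, through the triangle inequality. There is
then nothing to cancel, and the upper bound uses neither the decomposition nor
any tail estimate. Its only probabilistic steps are
$\E(\lambda+|Z|)^2\le(\lambda+1)^2$ and one use of Jensen's inequality at the
origin.

Several ingredients are borrowed. Bounding a mixture below by one component is
the familiar two-part coding device, as in Barron and Cover \cite{BC91}.
Localizing the posterior of a geometric grid prior on neighboring atoms goes
back to the study of point estimation by Johnstone \cite{J94}. A different
bound on the loss at fixed $x$, by a posterior average, appears in \cite{ZR26}.
From \cite{MJ17} we take the reduction to one dimension, the bound at the origin,
and the comparison of two adjacent atoms that produces the quadratic
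\eqref{eq:g}. The block prior in Lemma~\ref{lem:minimax} is that of \cite{MJ15},
with the spike placed exactly at the critical height. Our contribution is the
pointwise bound, Lemma~\ref{lem:atom}, and the short proofs of the lower bounds.
The separate results of \cite{MJ17} on uniform slabs are not treated.

\subsection{Organization of the Paper}

Section~\ref{sec:proof} states three lemmas and deduces the theorems. The lemmas
are proved in the Appendix. Theorem~\ref{th:loss} needs only
Lemma~\ref{lem:atom}. Theorem~\ref{th:bigrid} needs, in addition, the minimax
lower bound of Lemma~\ref{lem:minimax}.

\section{Proof of the main results}\label{sec:proof}

Let $\phi_r$ be the $N(0,r)$ density. For a univariate prior \eqref{eq:prior},
the posterior weights and the predictive density are
\[
 w_j=w_j(x)=\frac{\pi_je^{\mu_jx-\mu_j^2/2}}{\sum_i\pi_ie^{\mu_ix-\mu_i^2/2}},
 \qquad \phat(y|x)=\sum_j w_j\,\phi_r(y-\mu_j).
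\]
We abbreviate its risk to $\rho(\theta)$. Keeping one term of the last sum gives,
for all $j$, $\theta$ and $x$,
\begin{equation}\label{eq:one}
 L(\theta,\phat(\cdot|x))\le\frac{(\theta-\mu_j)^2}{2r}+\log\frac1{w_j(x)} .
\end{equation}

At $\theta=0$ take $j=0$. Since $\E_0[1/w_0(X)]=1/\pi_0$, Jensen's inequality
gives
\begin{equation}\label{eq:zero}
 \rho(0)\le\log(1-\eta)^{-1}\le2\eta\qquad(\eta\le1/2).
\end{equation}
Under a product prior the predictive density factorizes, and its risk is a sum
of $n$ nonnegative univariate risks. Hence
\begin{equation}\label{eq:mult}
 s_n\sup_{\theta\in\RR}\rho(\theta)
 \le\sup_{\Theta_n[s_n]}\rho(\thet,\phat)
 \le s_n\sup_{\theta\in\RR}\rho(\theta)+2s_n .
\end{equation}

\subsection{Loss and Risk Bounds for the Grid and Bi-grid Priors}

We treat together all priors \eqref{eq:prior} that satisfy
\begin{equation}\label{eq:cond}
 (K-1)b\ge r^{-1/2},\qquad q:=\eta^{vb^2}=e^{-b^2\lambda^2/2}\le1/2 .
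\end{equation}
The second condition holds for small $\eta$ and implies $\eta\le1/2$. For the
grid prior the first is met by taking $K$ large. For the bi-grid prior it holds
because $b_r\le4r$, so that $(K_r-1)b_r\ge2b_r^{-1/2}\ge r^{-1/2}$. Constants in
$O(\cdot)$ terms depend only on $r$ and $b$.

Define
\begin{equation}\label{eq:g}
 g(u)=\lambda^2+u(u-2r\lambda),\qquad
 a=\frac{b(1+v)}2=\frac{b(1+2r)}{2(1+r)},\qquad
 H=\max\{a(a-2r),0\}.
\end{equation}
As $g$ is convex,
\begin{equation}\label{eq:gmax}
 \max_{0\le u\le a\lambda}g(u)=\max\{g(0),g(a\lambda)\}=(1+H)\lambda^2 .
\end{equation}
For the grid prior $a(a-2r)=h_r$, so $H=h_r^+$. For the bi-grid prior $a\le2r$,
so $H=0$.

In view of \eqref{eq:one}, we want an atom that is close to $x$ and also has
enough posterior weight. Both requirements are measured by the cost
\[
 F_j(x)=(x-\mu_j)^2+2r\log\frac1{12\,w_j(x)} .
\]

\begin{lemma}\label{lem:atom}
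Assume \eqref{eq:cond}. For every $x\in\RR$ there is an index $j$ such that
\[
 |x-\mu_j|\le\lambda\qquad\text{and}\qquad F_j(x)\le(1+H)\lambda^2 .
\]
\end{lemma}

The atom is always one of the two that enclose $x$. The next lemma shows that
the constant $1+H$ is attained by the risk.

\begin{lemma}\label{lem:lower}
Assume \eqref{eq:cond}. For $0\le u\le a\lambda$,
\[
 \rho(\lambda+u)\ge\frac{g(u)}{2r}-\frac{2\lambda}{\sqrt v}-\log10 .
\]
\end{lemma}

The last lemma is the lower half of \eqref{eq:minimax}.

\begin{lemma}\label{lem:minimax}
Let $m=\lfloor n/s\rfloor$ and $\tau=\sqrt{2v\log m}$. Then
\[
 R_N(\Theta_n[s])\ge s\Big(\frac{\tau^2}{2r}-\frac{\tau}{\sqrt v}-\log2\Big).
\]
\end{lemma}

\subsection{Proof of Theorems \ref{th:grid}, \ref{th:bigrid} and \ref{th:loss}}

Given $x$, take $j$ from Lemma~\ref{lem:atom}. Since $|x-\mu_j|\le\lambda$,
\[
 (\theta-\mu_j)^2\le(x-\mu_j)^2+2\lambda|x-\theta|+(x-\theta)^2 .
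\]
Inserting this in \eqref{eq:one} and using $F_j(x)\le(1+H)\lambda^2$, we obtain
\[
 L(\theta,\phat(\cdot|x))\le\frac{(\lambda+|x-\theta|)^2+H\lambda^2}{2r}+\log12 .
\]
With $H=0$ this is Theorem~\ref{th:loss}. Averaging over $X\sim N(\theta,1)$
gives
\begin{equation}\label{eq:upper}
 \sup_\theta\rho(\theta)\le\frac{(\lambda+1)^2+H\lambda^2}{2r}+\log12 .
\end{equation}

In Lemma~\ref{lem:minimax} we have $1/(2\eta)\le m\le1/\eta$, so
$\tau^2=\lambda^2+O(1)$. Combining that lemma with \eqref{eq:mult} and
\eqref{eq:upper} for the bi-grid prior,
\[
 s_n\Big(\frac{\lambda^2}{2r}-O(\lambda)\Big)
 \le R_N(\Theta_n[s_n])
 \le\sup_{\Theta_n[s_n]}\rho(\thet,\phat_\bg)
 \le s_n\Big(\frac{(\lambda+1)^2}{2r}+\log12+2\Big).
\]
As $\lambda\to\infty$, this proves Theorem~\ref{th:bigrid} and also
\eqref{eq:minimax}.

For any prior satisfying \eqref{eq:cond}, Lemma~\ref{lem:lower} and
\eqref{eq:gmax} show that \eqref{eq:upper} is sharp up to $O(\lambda)$. By
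\eqref{eq:mult} and \eqref{eq:minimax},
\[
 \sup_{\Theta_n[s_n]}\rho(\thet,\phat)=R_N(\Theta_n[s_n])\,(1+H+o(1)).
\]
The case $b=1$ is Theorem~\ref{th:grid}. \qed

\subsection{Proof of Theorem \ref{th:lf}}

By additivity, $B(\pi_{\bg,n})=n\sum_j\pi_j\rho(\mu_j)$. From \eqref{eq:zero}
and \eqref{eq:upper}, this is at most $s_n\{\lambda^2/(2r)+O(\lambda)\}$. For the
reverse bound keep only $j=\pm1$. Since $\pi_{j+1}\le q\pi_j$ for $j\ge1$ and
$\sum_{j\ge1}\pi_j=\eta/2$,
\begin{equation}\label{eq:pi1}
 \pi_1\ge(1-q)\eta/2 .
\end{equation}
Symmetry and Lemma~\ref{lem:lower} with $u=0$ now give
\[
 B(\pi_{\bg,n})\ge2n\pi_1\rho(\lambda)
 \ge(1-q)\,s_n\{\lambda^2/(2r)-O(\lambda)\}.
\]
As $q\to0$, the theorem follows from \eqref{eq:minimax}. \qed

\section{Future work}

The upper and lower bounds on the minimax risk differ by $O(s_n\lambda)$, and we
have not tried to identify the second order term. Since Theorem~\ref{th:loss}
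holds for every $x$, it holds equally when $\eta$ is estimated from the past
data, provided the estimate meets the hypothesis of the theorem. This may help
with unknown sparsity, though the risk at the origin would need a new argument.

\section{Appendix: Proof Details}

\subsection{Proof of Lemma \ref{lem:atom}}

By symmetry take $x\ge0$. Let $l$ be the least positive integer with
$x<\mu_{l+1}$.

\medskip
\emph{The posterior weights.} The definition \eqref{eq:prior} gives
\begin{equation}\label{eq:ratio}
 w_{j+1}/w_j=\exp\{d_j(x-\mu_{j+1})\},\qquad j\ge1 .
\end{equation}
So $w_{l+1}\le w_l$, and $w_{l-1}\le w_l$ if $l\ge2$. Each further step away from
$l$ among the positive indices has $|x-\mu_{j+1}|\ge b\lambda$, and so multiplies
the weight by at most $q^2\le1/4$. Hence
$\sum_{j\ge1}w_j\le(1+2\cdot\frac43)w_l\le4w_l$. Since also $w_{-j}\le w_j$ for
$j\ge1$,
\begin{equation}\label{eq:mass}
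 1\le w_0+8w_l .
\end{equation}

If $x<\lambda$, then $l=1$ and one of $w_0,w_1$ is at least $1/9$. Both atoms lie
within $\lambda$ of $x$, so that one has $F_j\le\lambda^2$, as required.

Suppose from now on that $x\ge\lambda$, and write $x=\mu_l+u$ with $0\le u<d_l$.
Both $\mu_l$ and $\mu_{l+1}$ lie within $\lambda$ of $x$. By \eqref{eq:pi1},
$\pi_1\ge\eta/4$. As $d_j\le\lambda$ and
$\log\eta=-\lambda^2/(2r)-\lambda^2/2$,
\[
 \pi_l\ge\frac\eta4\,e^{-\lambda(\mu_l-\lambda)/2}
 =\frac14\exp\Big\{-\frac{\lambda^2}{2r}-\frac{\lambda\mu_l}2\Big\}.
\]
Therefore
\[
 \frac{w_0}{w_l}=\frac{\pi_0}{\pi_l}\,e^{-\mu_l^2/2-\mu_lu}\le4e^{A/(2r)},
 \qquad A:=\lambda^2-r\mu_l(\mu_l-\lambda)-2r\mu_lu .
\]
With \eqref{eq:mass} this gives $1/w_l\le8+4e^{A/(2r)}$, and so
\begin{equation}\label{eq:Fl}
 F_l\le u^2+\max(A,0).
\end{equation}

\emph{The choice of atom.} If $A\le0$, then $F_l\le u^2\le\lambda^2$ and we take
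$j=l$.

If $A>0$, then $\mu_l-\lambda<\lambda r^{-1/2}\le\mu_K-\lambda$ by
\eqref{eq:cond}. Thus $l<K$ and $d:=d_l=b\lambda$. Since $\mu_l\ge\lambda$, we
have $A\le\lambda^2-2r\lambda u$, and \eqref{eq:Fl} gives $F_l\le g(u)$. For
$u\le a\lambda$ take $j=l$ and apply \eqref{eq:gmax}. For $u>a\lambda$ take
$j=l+1$. By \eqref{eq:ratio},
\[
 F_{l+1}-F_l=(d-u)^2-u^2+2rd(d-u)=-2(1+r)\,d\,(u-a\lambda).
\]
As $g'\le2d$ on $[0,d]$, it follows that
\[
 F_{l+1}\le g(u)-2d(u-a\lambda)\le g(a\lambda)\le(1+H)\lambda^2 . \tag*{\qed}
\]

\subsection{Proof of Lemma \ref{lem:lower}}

Let $\theta=\lambda+u$. Since $a<b$, we have $\mu_1\le\theta\le\mu_2$. Write
$X+Y/r=\theta/v+Z/\sqrt v$ with $Z$ standard normal, and put
\[
 T_j=\pi_j\exp\Big\{\frac{\mu_j\theta-\mu_j^2/2}{v}+\frac{\mu_jZ}{\sqrt v}\Big\}.
\]
The denominator in the definition of $w_j$ is at least $\pi_0\ge1/2$, so
$\phat(Y|X)\le2\phi_r(Y)\sum_jT_j$. Also
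$\E\log\{\phi_r(Y-\theta)/\phi_r(Y)\}=\theta^2/(2r)$. Hence
\begin{equation}\label{eq:low}
 \rho(\theta)\ge\frac{\theta^2}{2r}-\log2-\E\log\sum_jT_j .
\end{equation}

We compare the sum with $T=\max(T_0,T_1,T_2)$. The Gaussian moment generating
function gives
\[
 \E(T_j/T_k)=(\pi_j/\pi_k)\exp\{(\mu_j-\mu_k)(\theta-\mu_k)/v\},
\]
which is at most $\pi_j/\pi_k$ when $\mu_k$ lies between $\mu_j$ and $\theta$.
Use $k=0$ for $j\le0$, $k=1$ for $j=1$, and $k=2$ for $j\ge2$. Then
\[
 \E\sum_j\frac{T_j}{T}\le\frac1{\pi_0}+1+\frac1{1-q}\le5 ,
\]
and Jensen's inequality gives $\E\log\sum_jT_j\le\E\log T+\log5$.

At $Z=0$ we have $T_0\le1$ and, because $\pi_1\le\eta=e^{-\lambda^2/(2v)}$,
\[
 T_1\le e^{\lambda u/v},\qquad
 T_2/T_1=\exp\{b\lambda(u-a\lambda)/v\}\le1 .
\]
As $\mu_2\le2\lambda$, it follows that for every $Z$,
$\log T\le\lambda u/v+2\lambda|Z|/\sqrt v$. Insert these bounds in
\eqref{eq:low}, and note that $\E|Z|\le1$ and
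$\theta^2/(2r)-\lambda u/v=g(u)/(2r)$. \qed

\subsection{Proof of Lemma \ref{lem:minimax}}

Form $s$ disjoint blocks of $m$ coordinates. Independently in each block, set one
uniformly chosen coordinate equal to $\tau$, and set all other coordinates to
zero. This prior is supported on $\Theta_n[s]$, so $R_N(\Theta_n[s])$ is at least
$s$ times the Bayes risk of one block.

In one block, the Bayes predictive density at $(\bm X,\bm Y)$ is
$(S/S')\prod_i\phi_r(Y_i)$, where
\[
 S=\frac1m\sum_{i=1}^me^{\tau(X_i+Y_i/r)-\tau^2/(2v)},\qquad
 S'=\frac1m\sum_{i=1}^me^{\tau X_i-\tau^2/2}.
\]
Its Bayes risk is therefore $\tau^2/(2r)-\E\log S+\E\log S'$, with expectations
under the joint law of parameter and data. The last term is nonnegative, being
the Kullback--Leibler divergence of the marginal law of $\bm X$ from
$N_m(0,\bm I)$.

Now condition on the position of the spike. Since $e^{\tau^2/(2v)}=m$, the
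corresponding term of $S$ equals $e^{\tau Z/\sqrt v}$ with $Z$ standard normal.
The other terms are independent of it and have mean $1/m$ each. Jensen's
inequality, applied to those terms, gives
\[
 \E\log S\le\E\log\big(1+e^{\tau Z/\sqrt v}\big)\le\log2+\tau/\sqrt v .
 \tag*{\qed}
\]

\end{document}
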